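\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eg}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Cantor families of linearly stable quasi-periodic solutions\\ of the resonant Klein-Gordon equation on $\mathbb{S}^3$}}
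\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the completely resonant cubic Klein-Gordon equation on $\mathbb S^3$ has small, analytic, linearly stable quasi-periodic solutions with any prescribed number $d$ of frequencies. They bifurcate from every spherically symmetric eigenmode, and their frequency vectors form a subset of $\R^d$ with positive lower density at the vector of linear frequencies. For $d=1$ the density is one, and we deduce that the periodic solutions found by Silimbani are linearly stable and analytic in space for an asymptotically full measure set of frequencies. The proof combines a KAM theorem with a Birkhoff normal form of the resonant system around a one-mode orbit. The main step is to prove that this normal form is non-degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper we construct positive measure families of small quasi-periodic solutions, with arbitrarily many frequencies, of
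\begin{equation}\label{KG}
-\partial_{tt}\phi+\Delta_{\mathbb S^3}\phi-\phi=\phi^3,\qquad \phi:\R\times\mathbb S^3\to\R .
\end{equation}
The operator $A:=-\Delta_{\mathbb S^3}+1$ has eigenvalues $n^2$, $n\ge1$. Hence all linear frequencies are integers, and the equation contains no parameter with which to move them. Any rational independence among the frequencies of a solution has to be produced by the nonlinearity.

Equation \eqref{KG} serves as a simplified model for dynamics near anti-de Sitter space-time, see \cite{BCE}. For the Einstein-scalar field system, numerical work indicates that turbulent collapse \cite{BR} coexists with islands of stability around time-periodic solutions \cite{MR}. It was proposed in \cite{CSW} to chart these islands by solutions which oscillate with many frequencies.

The rigorous constructions available for \eqref{KG} concern periodic solutions. Chatzikaleas and Smulevici \cite{CS} and Berti, Langella and Silimbani \cite{BLS} obtained small ones for a set of frequencies of measure zero. Silimbani \cite{Sil} used a Nash-Moser scheme to continue each spherically symmetric eigenmode for a set of frequencies of asymptotically full measure. Recently Ficek and Maliborski \cite{FM} gave a computer-assisted construction of three large solutions with frequency $23/8$. The existence of quasi-periodic solutions of \eqref{KG} is raised as an open question in \cite[Section 1.1]{Sil}.

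We extend the main theorem of \cite{Sil} in two directions. Theorem \ref{main} passes from periodic orbits to invariant tori of every finite dimension, and thereby answers that question. Theorem \ref{stable} shows that most of the periodic solutions of \cite{Sil} are linearly stable. Further literature is discussed after the statements.

\subsection{Main Result}
We work with spherically symmetric functions, that is, functions of the polar angle $x\in(0,\pi)$ only. An orthonormal basis of $L^2((0,\pi),\frac2\pi\sin^2x\,dx)$ is
\[
\eg_n(x):=\frac{\sin nx}{\sin x},\qquad A\eg_n=n^2\eg_n,\qquad n\ge1 .
\]
Our index $n$ is $j+1$ in the notation of \cite{Sil}.

\begin{definition}
For $\sigma\ge0$ let $\cH_\sigma$ be the space of $u=\sum u_n\eg_n$ with $\sum n^4e^{2\sigma n}|u_n|^2<\infty$. For $\sigma>0$ let $X_\sigma$ be the space of bounded analytic maps
\[
U:\{\varphi\in\C^d/2\pi\Z^d:\ |\operatorname{Im}\varphi|<\sigma\}\to\cH_\sigma
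\]
which are real for real $\varphi$, with the supremum norm. Its elements are real analytic on $\T^d\times\mathbb S^3$.
\end{definition}

\begin{definition}\label{defstable}
An invariant torus of \eqref{KG} with frequency vector $\omega$ is \emph{linearly stable} if, in the phase space of spherically symmetric data (see Section \ref{secNF}), there are analytic symplectic coordinates $(\theta,y,w)$ in which the torus is $\{y=0,\,w=0\}$ and the Hamiltonian is
\[
\text{const}+\omega\cdot y+\sum_n\Omega_n|w_n|^2+O\big(|y|^2+|y|\|w\|+\|w\|^3\big)
\]
with real constants $\Omega_n$. In particular all its Lyapunov exponents vanish.
\end{definition}

The solutions are parametrized by points of the truncated cones
\[
\Gamma(\eta,\delta):=\{\xi\in\R^d:\ 0<\xi_1\le\eta,\ \ 0<\xi_i\le\delta\xi_1\ \text{ for } 2\le i\le d\}.
\]

\begin{theorem}\label{main}
Let $M\ge1$ be an integer. There is a collection $\mathscr S_M$ of finite sets of integers with minimum $M$ such that
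\begin{equation}\label{abundance}
\{M\}\in\mathscr S_M,\qquad S\in\mathscr S_M\ \Longrightarrow\ S\cup\{N\}\in\mathscr S_M\ \text{ for all sufficiently large }N,
\end{equation}
and such that the following holds. Let $S=\{n_1<\dots<n_d\}\in\mathscr S_M$, $\bn:=(n_1,\dots,n_d)$ and $\sigma>0$. There exist an invertible matrix $\cA$, depending only on $S$, constants $\delta_0,C>0$ and, for each $0<\delta\le\delta_0$, a Borel set $\mathcal C_\delta\subset\Gamma(\delta^{12},\delta)$ with
\begin{equation}\label{density}
\frac{|\mathcal C_\delta\cap\Gamma(\eta,\delta)|}{|\Gamma(\eta,\delta)|}\ge1-C\sqrt\delta\qquad\text{for all }0<\eta\le\delta^{12},
\end{equation}
such that for every $\xi\in\mathcal C_\delta$ equation \eqref{KG} has a solution
\begin{equation}\label{solution}
\phi(t,\cdot)=U_\xi(\omega t),\qquad \omega=\bn+\cA\xi,
\end{equation}
where $U_\xi\in X_\sigma$ satisfies
\begin{equation}\label{profile}
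\Big\|U_\xi-\sum_{i=1}^d\sqrt{\frac{8\xi_i}{3n_i}}\,\cos(\varphi_i)\,\eg_{n_i}\Big\|_{X_\sigma}\le C\delta\sqrt{\xi_1}.
\end{equation}
Moreover $\xi_i\ge\delta^{3/2}\xi_1$ for all $i$, the numbers $1,\omega_1,\dots,\omega_d$ are rationally independent, and the orbit of $(\phi,\partial_t\phi)$ is dense in an embedded, linearly stable invariant torus of dimension $d$. For $S=\{M\}$ one has $\cA=1/M$.
\end{theorem}

To state the second result we recall \cite[Theorems 1.3 and 3.1, Proposition 2.1]{Sil}. Given $m\geq 0$, there are a set $B_\infty\subset[0,\varepsilon_0]$ of asymptotically full measure at $0$ and, for each $M=1,\dots,m+1$, a curve $\varepsilon\mapsto u_\varepsilon$, $0<\varepsilon\le\varepsilon_0$, with the following properties. The curve is $C^1$ with values in a space of even, $2\pi$-periodic, time-analytic $\cH_0$-valued functions, and in the norm of that space
\begin{equation}\label{silbounds}
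\|u_\varepsilon-\sqrt\varepsilon\,\bar v\|\le C\varepsilon^{3/2},\qquad\|\partial_\varepsilon u_\varepsilon\|\le C\varepsilon^{-1/2},\qquad\bar v:=\sqrt{\tfrac{4M}3}\cos(Mt)\,\eg_M .
\end{equation}
For $\varepsilon\in B_\infty$ the function $u_\varepsilon(\sqrt{1+\varepsilon}\,t,x)$ solves \eqref{KG}.

\begin{theorem}\label{stable}
There is a set $B'\subset B_\infty$ with $\lim_{\eta\to0^+}|B'\cap[0,\eta]|/\eta=1$ such that, for $\varepsilon\in B'$, these $m+1$ periodic solutions are linearly stable and jointly analytic in time and space.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item By \eqref{abundance}, Theorem \ref{main} applies for every $M$ and $d$, to all sufficiently lacunary sets $M=n_1\ll n_2\ll\dots\ll n_d$. For small $\delta$, each term of the sum in \eqref{profile} is much larger than the error.
\item For fixed small $\delta$, \eqref{density} shows that the frequency vectors have positive lower density at $\bn$ in $\R^d$. For $\delta=\eta^{1/12}$ the ratio in \eqref{density} is $1-O(\eta^{1/24})$. If $d=1$ then $\Gamma(\eta,\delta)=(0,\eta]$, so we recover periodic solutions bifurcating from each eigenmode for an asymptotically full measure set of frequencies. The results of \cite{Sil} are used only for Theorem \ref{stable}.
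\item A conformal transformation of $\R\times\mathbb S^3$ maps a periodic solution of \eqref{KG} to a solution with at most two frequencies, the new one being $1$. For $d\ge2$ our solutions do not arise in this way, because $1,\omega_1,\omega_2$ are rationally independent.
\item Stability is linear, and refers to spherically symmetric perturbations. We give no explicit threshold for $N$ in \eqref{abundance}, and we do not treat the Hopf-plane waves of \cite{CS,BLS}.
\end{enumerate}

The use of a Birkhoff normal form to supply the parameters of a KAM theorem for a PDE goes back to Kuksin and P\"oschel \cite{KP,Po2}. The result \cite{Po2} for the wave equation needs a mass which detunes the integer frequencies, and the result of Gr\'ebert and Paturel \cite{GP} on spheres uses external parameters. For completely resonant wave equations with periodic boundary conditions, Procesi \cite{Pr} found two-frequency solutions for a null set of frequencies. Closest to our strategy is the work of Yuan \cite{Yu}, who obtained KAM tori of $u_{tt}-u_{xx}+u^3=0$ on the circle by perturbing a spatially constant nonlinear oscillation. We borrow from it the idea of letting one dominant oscillation detune the other modes. Tori accumulating on a given elliptic torus are constructed under non-degeneracy hypotheses by Berti and Biasco \cite{BB}.

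The resonant system of \eqref{KG}, called the conformal flow, was derived in \cite{BCE}. Its spectrum at the one-mode orbits was computed by Bizo\'n, Hunik-Kostyra and Pelinovsky \cite{BHP}, and Lemma \ref{diag} below is a symplectic version of their computation.

\subsection{Ideas of the proof}
One averaging step writes the Hamiltonian as $E+K+R$, where $E$ is quadratic, $K$ is the quartic Hamiltonian of the conformal flow, and $R$ has order six. For the resonant NLS one can choose several modes whose span is invariant under the resonant system \cite{PP}. Here this is impossible, since two modes $a<b$ always force the mode $2b-a$. We proceed as follows.
\begin{itemize}
\item A single mode $M$ is invariant. If it carries the action $J$, the frequency of the mode $n$ is shifted by $\beta_nJ$, with explicit rational numbers $\beta_n$. These shifts are the divisors of a second normal form, centered at the one-mode orbit (Section \ref{secNF}).
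\item We give actions of relative size $\delta$ to the modes $n_2,\dots,n_d$ and apply the KAM theorem of P\"oschel \cite{Po}. Since the parameter domain is thin, we estimate the measure of the resonant zones directly (Section \ref{secKAM}).
\item Both steps require arithmetic conditions on $S$, verified in Section \ref{secND}. The difficulty is that $\beta_n=\beta_M$ for $M\le n\le2M$. Because of this degeneracy, a high mode $N$ is coupled in the normal form to its $2M$ nearest neighbours with strength close to $-1/M$, rather than $O(1/N)$. Hence the integer vectors which could give an identically vanishing divisor are not bounded uniformly in $N$. We exclude them by adding one mode at a time and solving the resulting Diophantine equations.
\end{itemize}
Theorem \ref{stable} follows from a uniqueness argument, based on variation of eigenvalues, which identifies the solutions of \cite{Sil} with our one-dimensional tori.

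\section{Normal form of the Resonant System}\label{secNF}
The eigenfunctions satisfy $\eg_a\eg_b=\sum_{i=0}^{\min(a,b)-1}\eg_{a+b-1-2i}$. The space $\cH_0$ consists of the spherically symmetric elements of $H^2(\mathbb S^3)$, so it is an algebra. The same is then true of $\cH_\sigma$, because the product rule has nonnegative coefficients and involves only indices smaller than $a+b$. The product rule also shows that $T_{aba'b'}:=(aba'b')^{-1/2}\langle\eg_a\eg_b,\eg_{a'}\eg_{b'}\rangle\ge0$ satisfies
\begin{equation}\label{T}
T_{aba'b'}=\frac{\min(a,b,a',b')}{\sqrt{aba'b'}}\ \text{ if }a+b=a'+b',\qquad T_{aba'b'}=0\ \text{ if }b'=a+b+a'.
\end{equation}
Fix $\sigma>0$ and let $\ell^p_\sigma$ be the space of sequences with $\sum n^{2p}e^{2\sigma n}|z_n|^2<\infty$. The phase space is $\ell^{3/2}_\sigma$, with norm $\|\cdot\|$. The substitution
\begin{equation}\label{uz}
\phi=\sum_n\sqrt{\tfrac2{3n}}\,(z_n+\bar z_n)\eg_n,\qquad\partial_t\phi=\ii\sum_n\sqrt{\tfrac{2n}3}\,(z_n-\bar z_n)\eg_n
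\end{equation}
turns \eqref{KG} into $\dot z=\ii\partial_{\bar z}H$, where $H=E+G$, $E:=\sum n|z_n|^2$ and
\[
G:=\tfrac3{16}\langle\phi^2,\phi^2\rangle=\tfrac1{12}\sum T_{aba'b'}(z_a+\bar z_a)(z_b+\bar z_b)(z_{a'}+\bar z_{a'})(z_{b'}+\bar z_{b'}).
\]
The Poisson bracket is $\{F,F'\}=\ii\sum(\partial_{z_n}F\,\partial_{\bar z_n}F'-\partial_{\bar z_n}F\,\partial_{z_n}F')$. On complex domains $z$ and $\bar z$ are independent variables.

We call a bounded analytic function \emph{smoothing} if its gradient is bounded and analytic with values in $\ell^{5/2}_\sigma\times\ell^{5/2}_\sigma$. Gradients are always measured in this norm. A homogeneous polynomial $F$ is \emph{regular} if its majorant $\underline F$, obtained by replacing each coefficient by its modulus, is smoothing on the unit ball. Majorants are a standard device, see for instance \cite{BBP}. We use two facts.
\begin{itemize}
\item[(R1)] Regular polynomials are smoothing on every ball. Regularity is preserved by multiplying the coefficients by bounded factors, by products and by Poisson brackets. Indeed the last two operations are majorized by $\underline F\,\underline F'$ and by $\sum(\partial_{z_n}\underline F\,\partial_{\bar z_n}\underline F'+\partial_{\bar z_n}\underline F\,\partial_{z_n}\underline F')$, whose gradients are controlled by Cauchy estimates.
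\item[(R2)] If $F$ is smoothing and $\Phi$ is a flow map of a smoothing Hamiltonian, then $F\circ\Phi$ is smoothing on a slightly smaller domain. Indeed its vector field is $(D\Phi)^{-1}X_F\circ\Phi$, and $(D\Phi)^{-1}-\mathrm{Id}$ is bounded from $\ell^{3/2}_\sigma$ to $\ell^{5/2}_\sigma$.
\end{itemize}
For a finitely supported integer sequence $q=(q_n)_{n\ge1}$ we write $|q|:=\sum|q_n|$ and $\cE(q):=\sum nq_n$. We denote the $n$-th unit sequence by $\one_n$.

\begin{lemma}[Averaging]\label{average}
There is a real analytic symplectic map $\mathcal T(z)=z+O(\|z\|^3)$ near $0$ such that $H\circ\mathcal T=E+K+R$, where
\[
K:=\frac12\sum_{a+b=a'+b'}T_{aba'b'}\,z_az_b\bar z_{a'}\bar z_{b'}
\]
is regular, and $R$ is smoothing, with $R=O(\|z\|^6)$ and $\nabla R=O(\|z\|^5)$.
\end{lemma}
\begin{proof}
The polynomial $G$ has nonnegative coefficients and $\partial_{\bar z_n}G=\frac34\sqrt{2/(3n)}\,\langle\phi^3,\eg_n\rangle$. So it is regular by the algebra property. By \eqref{T}, the monomials $z^\mu\bar z^{\mu'}$ of $G$ with $\cE(\mu-\mu')=0$ add up to $K$. Divide each of the other monomials by $\ii\cE(\mu-\mu')$, which has modulus at least $1$, and call the sum $\chi$. Then $\chi$ is regular and $\{E,\chi\}=K-G$. If $\Phi^t$ is its flow, the claim holds for $\mathcal T=\Phi^1$ and $R=\int_0^1\{(1-t)K+tG,\chi\}\circ\Phi^t\,dt$, by (R1) and (R2).
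\end{proof}

From now on $M$ is fixed. Let $\mathcal L:=\{1,\dots,2M-1\}\setminus\{M\}$, and for $n\in\mathcal L$ put $n^*:=2M-n$ and $\kappa_n:=\sqrt{\min(n,n^*)/\max(n,n^*)}$. We define $z=\Psi_0(\theta,J,\zeta)$, where $\zeta=(\zeta_n)_{n\ne M}$, by
\begin{equation}\label{bogo}
\begin{gathered}
z_n=\frac{\zeta_n-\kappa_ne^{2\ii\theta}\bar\zeta_{n^*}}{\sqrt{1-\kappa_n^2}}\quad(n\in\mathcal L),\qquad z_n=\zeta_n\quad(n\ge2M),\\
z_M=\sqrt{J+\Upsilon}\,e^{\ii\theta},\qquad\Upsilon:=\sum_{n\in\mathcal L}\big(|\zeta_n|^2-|z_n|^2\big),
\end{gathered}
\end{equation}
on the complex domain $|\operatorname{Im}\theta|<6\sigma$, $|J-1|<7/8$, with $\zeta,\bar\zeta$ small.

In these variables a \emph{monomial} of degree $m$ is an expression $\fm=e^{\ii q_M\theta}\zeta^\mu\bar\zeta^{\mu'}$ with $|\mu|+|\mu'|=m$, whose \emph{index} $q$, defined by $q_n:=\mu_n-\mu'_n$ for $n\ne M$, satisfies
\begin{equation}\label{selection}
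\sum_{n\ge1}q_n=0,\qquad\cE(q)=0 .
\end{equation}
Let $\cP_m$ be the space of real functions $J^{2-m/2}\sum c_\fm\fm$, where the sum runs over monomials of degree $m$ and is a regular polynomial at $\theta=0$. By (R1),
\begin{equation}\label{grading}
\{\cP_m,\,J^{-1}\cP_{m'}\}\subset\cP_{m+m'-2}+\cP_{m+m'},
\end{equation}
the two terms coming from the brackets in $\zeta$ and in $(\theta,J)$ respectively. Finally we set
\begin{equation}\label{beta}
\beta_n:=\begin{cases}\frac1M\big(2-\frac n{2M-n}\big),&n\le M,\\[2pt] \frac1M,&M\le n\le2M,\\[2pt] \frac2n,&n\ge2M,\end{cases}
\qquad\qquad\beta(q):=\sum_n\beta_nq_n .
\end{equation}

\begin{lemma}[Diagonalization]\label{diag}
The map $\Psi_0$ is symplectic and $E\circ\Psi_0=MJ+\sum_{n\ne M}n|\zeta_n|^2$. The Taylor expansion of $K\circ\Psi_0$ in $\zeta,\bar\zeta$ is
\[
K\circ\Psi_0=\frac{J^2}{2M}+J\sum_{n\ne M}\beta_n|\zeta_n|^2+\sum_{m\ge3}K^{(m)},\qquad K^{(m)}\in\cP_m .
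\]
\end{lemma}
\begin{proof}
Write $z_M=\sqrt Ie^{\ii\theta}$. The passage to the variables $\theta$, $I+\sum_{\mathcal L}|z_n|^2$ and $(e^{-\ii\theta}z_n)_{n\in\mathcal L}$ is symplectic, and so is the analogous passage from $(\theta,J,\zeta)$. In these variables \eqref{bogo} fixes the first two coordinates and is a linear symplectic map on each pair $(n,n^*)$. It preserves $|z_n|^2-|z_{n^*}|^2$, and $n^*-M=M-n$. This gives the formula for $E$.

By \eqref{T} we have $K=\frac{I^2}{2M}+IK_2+\sqrt I\,K_3+K_4$. Here $K_4$ is the restriction of $K$ to $z_M=0$ and, with all summation indices different from $M$,
\begin{align}
K_2&=\sum_n\frac{2|z_n|^2}{\max(n,M)}+\sum_{n<M}\frac{\kappa_n}M\big(e^{2\ii\theta}\bar z_n\bar z_{n^*}+\text{c.c.}\big),\notag\\
K_3&=e^{-\ii\theta}\sum_{m_1+m_2=m_3+M}T_{m_1m_2m_3M}\,z_{m_1}z_{m_2}\bar z_{m_3}+\text{c.c.}\label{K3}
\end{align}
The substitution \eqref{bogo} affects finitely many variables and respects \eqref{selection}. So the term of degree $m$ belongs to $\cP_m$, and the one of degree two is $J(\Upsilon/M+K_2)$. For $n<M$ we have $2/n^*-1/M=\kappa_n^2/M$. Hence the pair $(n,n^*)$ contributes
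\[
\frac JM\Big(|\zeta_n|^2+|\zeta_{n^*}|^2+|z_n+\kappa_ne^{2\ii\theta}\bar z_{n^*}|^2\Big)=\frac JM\Big((2-\kappa_n^2)|\zeta_n|^2+|\zeta_{n^*}|^2\Big),
\]
in agreement with \eqref{beta}.
\end{proof}

We next define the coefficients of the quartic normal form. Put $I_n:=|\zeta_n|^2$, and let $[F]$ denote the part of $F$ with index $q=0$. Write $K^{(3)}=\sqrt J\sum(g_\fm\fm+\text{c.c.})$, with one $\fm$ from each conjugate pair, and let $q^\fm$ be the index of $\fm$. Let $N_0:=8M(2M+1)$. For $a\ge N_0$ and $b\ne M$ set
\begin{equation}\label{defB}
B_{ab}:=\partial_{I_a}\partial_{I_b}\Big([K^{(4)}]+\sum_{\fm\text{ containing the mode }a}Z_\fm\Big),\qquad
Z_\fm:=-\frac{|g_\fm|^2}{\beta(q^\fm)}\sum_{n\ne M}q^\fm_n\,\partial_{I_n}|\fm|^2 .
\end{equation}
We also set $B_{Mb}=B_{bM}:=\beta_b$ for all $b\ge1$.

\begin{lemma}[Interaction coefficients]\label{coeff}
Let $a\ge N_0$. Then $\beta(q^\fm)\ne0$ for each cubic monomial containing the mode $a$, so that \eqref{defB} makes sense. With constants depending only on $M$,
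\[
B_{aa}=\frac1a+O\Big(\frac1{a^2}\Big),\qquad
B_{ab}=O\Big(\frac1{\max(a,b)}\Big)-\begin{cases}1/M,&0<|a-b|\le M,\\0,&|a-b|>M.\end{cases}
\]
\end{lemma}

Consider a finite set $S=\{M\}\cup S'$ with $S'\subset[N_0,\infty)$. The modes $n\notin S$ are called \emph{normal}. We split integer sequences as $q=k+l$, with $k\in\Z^S$ and $l$ supported on the normal modes, and we let $k'$ be the restriction of $k$ to $S'$. Define
\[
\cA:=(B_{ab})_{a,b\in S},\qquad B(q):=\Big(\sum_nB_{an}q_n\Big)_{a\in S},\qquad\cZ_S:=\{q=k+l\ne0:\ |l|\le2,\ \cE(q)=0\}.
\]
Thus $B(q)=\cA k+B(l)$, and the first component of $B(q)$ is $\beta(q)$.

\begin{definition}
The set $S$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\cA$ is invertible;
\item[(A2)] $\beta(k)\ne0$ for all $k\in\Z^S\setminus\{0\}$ with $|k'|\le24$;
\item[(A3)] $\beta(q)\ne0$ for all $q\in\cZ_S$ with $|k'|\le24$;
\item[(A4)] $B(q)\ne0$ for all $q\in\cZ_S$.
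\end{itemize}
We let $\mathscr S_M$ be the collection of admissible sets.
\end{definition}

\begin{proposition}[Non-degeneracy]\label{nondeg}
The collection $\mathscr S_M$ satisfies \eqref{abundance}.
\end{proposition}

Lemma \ref{coeff} and Proposition \ref{nondeg} are proved in Section \ref{secND}. Until then $S=\{n_1<\dots<n_d\}$ is a fixed admissible set, and $c,C$ denote positive constants depending only on $S$ and $\sigma$. By Lemma \ref{coeff} and \eqref{beta},
\begin{equation}\label{decay}
|B_{an}|\le C/n\qquad\text{for }a\in S,\ n\ge1 .
\end{equation}

\begin{lemma}\label{uniform}
Let $q=k+l\in\cZ_S$. Then $k\ne0$ and $|B(q)|\ge c|k|$. If $|k'|\le24$, then also $|\beta(q)|\ge c$.
\end{lemma}
\begin{proof}
Since $\cE(l)\ne0$ for $1\le|l|\le2$, we have $k\ne0$. For large $|k|$ the bounds follow from (A1), \eqref{decay} and $\beta_M\ne0$. Now fix $k$. Apart from finitely many, the $l$ with $\cE(l)=-\cE(k)$ are of the form $\one_a-\one_b$ with $a-b$ fixed. As $a\to\infty$ we have $B(q)\to\cA k$ and $\beta(q)\to\beta(k)$. So (A1) and (A2) give the bounds for all but finitely many $l$, and (A4) and (A3) give them for the rest.
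\end{proof}

We write $I:=(J,I')$ with $I':=(I_a)_{a\in S'}$ and $I_M:=J$, and $w:=(\zeta_n)_{n\notin S}$.

\begin{proposition}[Normal form]\label{NF}
For some $\rho>0$ there is a real analytic symplectic map $\Psi_1=\mathrm{id}+O(\|\zeta\|^2)$ on
\[
\mathcal U:=\{|\operatorname{Im}\theta|<5\sigma,\ |J-1|<3/4,\ \|\zeta\|+\|\bar\zeta\|<\rho\},
\]
which is a finite composition of flows of smoothing Hamiltonians, such that $\Psi:=\Psi_0\circ\Psi_1$ satisfies $E\circ\Psi=E\circ\Psi_0$ and
\[
K\circ\Psi=h(I)+\sum_{n\notin S}h_n(I)|w_n|^2+K^\flat+K^\sharp .
\]
Here $K^\flat$ and $K^\sharp$ are smoothing on $\mathcal U$, $K^\flat=O(\|w\|^3)$ and $K^\sharp=O(\|\zeta\|^{25})$. Moreover
\begin{equation}\label{hform}
h=\tfrac12\cA I\cdot I+\sum_{3\le|\mu|\le12}c_\mu J^{2-|\mu|}(I')^\mu,\qquad
h_n=\sum_{a\in S}B_{an}I_a+\sum_{2\le|\mu|\le11}c_{n\mu}J^{1-|\mu|}(I')^\mu,
\end{equation}
with real coefficients and $|c_{n\mu}|\le C/n$.
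\end{proposition}
\begin{proof}
We treat the degrees $m=3,\dots,24$ in turn. Let $J^{2-m/2}\sum c_\fm\fm\in\cP_m$ be the current term of degree $m$, and define
\[
\chi_m:=J^{1-m/2}\sum{}^{'}\frac{c_\fm}{\ii\beta(q^\fm)}\,\fm,
\]
where the sum is restricted to monomials with nonzero index and at most two normal factors. Their indices lie in $\cZ_S$ and have $|k'|\le24$. Hence $\chi_m\in J^{-1}\cP_m$, by Lemma \ref{uniform} and (R1). After shrinking the domain, the time-one flow of $\chi_m$ is defined and equals $\mathrm{id}+O(\|\zeta\|^2)$. It preserves $E\circ\Psi_0$ by \eqref{selection}. We have
\[
\Big\{\frac{J^2}{2M}+J\sum\beta_nI_n,\ \chi_m\Big\}\in-J^{2-m/2}\sum{}^{'}c_\fm\fm+\cP_{m+2}.
\]
By \eqref{grading} and the Lie series, composition with the flow removes the selected monomials, leaves the other terms of degree at most $m$ unchanged, and keeps each Taylor term in its class $\cP_j$. The transformed function is smoothing by (R2).

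At the end, let $K^\sharp$ be the Taylor remainder after degree $24$, and let $K^\flat$ collect the monomials of degree at most $24$ with at least three normal factors. All other monomials have index $0$, and they make up $h+\sum h_n|w_n|^2$. The bound on $c_{n\mu}$ holds because the gradient of a regular polynomial gains one power of $n$.

It remains to identify the terms of degree four and index $0$. Only the step $m=3$ changes them. By \eqref{selection} no cubic monomial contains a factor $|\zeta_n|^2$, so a cubic monomial is determined by its index. Thus the bracket of two cubic monomials has a part of index $0$ only if they are conjugate. The bracket in $\zeta$ of such a pair is $\{\fm,\bar\fm\}_\zeta=\ii\sum_{n\ne M}q_n^\fm\partial_{I_n}|\fm|^2$. Therefore each removed pair contributes
\[
\frac12\Big\{g_\fm\fm+\bar g_\fm\bar\fm,\ \frac{g_\fm\fm-\bar g_\fm\bar\fm}{\ii\beta(q^\fm)}\Big\}_\zeta=Z_\fm .
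\]
All cubic monomials containing a mode $a\in S'$ are removed, and only these give a $Z_\fm$ depending on $I_a$. So the coefficients are those in \eqref{defB}.
\end{proof}

\section{Construction of the Invariant Tori}\label{secKAM}
Throughout this section $0<\delta\le\delta_0$, with $\delta_0=\delta_0(S,\sigma)$ small, and
\begin{equation}\label{param}
0<\lambda\le\delta^{12},\qquad\Pi:=[\lambda/2,\lambda]\times[\delta^{3/2}\lambda,\delta\lambda]^{d-1},\qquad s:=2\sigma,\qquad r:=\delta^4,\qquad\alpha:=\lambda\delta^3 .
\end{equation}
For $\xi\in\Pi$ we introduce coordinates $(\theta,y,w)$, where now $\theta\in\T^d$, by
\begin{equation}\label{coords}
z=\mathcal T\big(\sqrt\lambda\,\Psi(\theta_1,J,\zeta)\big),\qquad J=\frac{\xi_1}\lambda+y_1,\qquad\zeta_{n_i}=\sqrt{\frac{\xi_i}\lambda+y_i}\;e^{\ii\theta_i}\quad(2\le i\le d).
\end{equation}
The equations of motion have Hamiltonian $H/\lambda$. The functions $h$ and $h_n$ are homogeneous of degrees two and one. So, up to a constant, $H/\lambda=\mathcal N+P$, where
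\begin{gather}
\mathcal N=\omega^0(\xi)\cdot y+\sum_{n\notin S}\Omega^0_n(\xi)|w_n|^2,\qquad\omega^0=\bn+\nabla h(\xi),\qquad\Omega_n^0=n+h_n(\xi),\label{N}\\
P=\lambda\big(P_1+K^\flat+K^\sharp\big)+\lambda^{-1}R(\sqrt\lambda\,\Psi),\notag
\end{gather}
and, with $I^0:=\xi/\lambda$,
\[
P_1:=h(I^0+y)-h(I^0)-\nabla h(I^0)\cdot y+\sum_{n\notin S}\big(h_n(I^0+y)-h_n(I^0)\big)|w_n|^2 .
\]

\subsection{Fundamental Properties}
We first state the KAM theorem, and then prove the two properties needed to use it. Let
\[
D(s,r):=\{|\operatorname{Im}\theta|<s,\ |y|<r^2,\ \|w\|+\|\bar w\|<r\},
\]
and give tangent vectors the norm $|\hat\theta|+r^{-2}|\hat y|+r^{-1}\big(\|\hat w\|_{\ell^{5/2}_\sigma}+\|\hat{\bar w}\|_{\ell^{5/2}_\sigma}\big)$. Sequences $(a_n)_{n\notin S}$ of frequency corrections carry the norm $\sup_nn|a_n|$. For any of these objects put $|\cdot|^*:=\sup|\cdot|+\frac\alpha L\Lip_\xi(\cdot)$, with $L$ as in (b) below. Let $j(n)$ be the position of $n$ in the increasing list of normal modes, and let $\langle l\rangle:=\max(1,|\sum j(n)l_n|)$.

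The next statement is \cite[Theorem A and the remarks following it]{Po}, for linearly growing frequencies and a perturbation which gains one derivative. In \cite{Po} the normal modes are labelled by $j(n)$. This gives equivalent norms, since $j(n)=n-d$ for large $n$.

\begin{theorem}[P\"oschel]\label{KAM}
Let $\Pi\subset\R^d$ be compact with positive measure, $s,r>0$, $0<\alpha\le1$ and $\tau:=2d+7$. Consider $\omega^0(\xi)\cdot y+\sum_{n\notin S}\Omega^0_n(\xi)|w_n|^2+P$, and assume:
\begin{itemize}
\item[(a)] $\omega^0$ is bi-Lipschitz onto its image. For $k\in\Z^d$ and $1\le|l|\le2$, the function $l\cdot\Omega^0$ has no zero in $\Pi$, and the zero set of $k\cdot\omega^0+l\cdot\Omega^0$ has measure zero.
\item[(b)] The sequence $(\Omega^0_n-n)_n$ has finite norm, and $\Lip\omega^0+\Lip(\Omega^0_n-n)_n\le L$.
\item[(c)] $P$ is real analytic on $D(s,r)$ and Lipschitz in $\xi$, and so is its vector field $X_P$, in the norm above.
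\end{itemize}
There are $\gamma_*,C_*>0$, depending only on $S,\sigma,s$, such that if $p_*:=|X_P|^*\le\gamma_*\alpha$, then the following holds.

There are a compact set $\Pi_\alpha\subset\Pi$ and, for $\xi\in\Pi_\alpha$, an embedding $\Phi_\xi$ of $\T^d$, analytic for $|\operatorname{Im}\varphi|<s/2$, and a vector $\omega_*(\xi)$ such that $t\mapsto\Phi_\xi(\varphi+\omega_*t)$ is a solution for every $\varphi$. These tori are linearly stable. With $\Phi_0(\varphi):=(\varphi,0,0)$,
\[
|\Phi-\Phi_0|^*\le C_*p_*/\alpha,\qquad|\omega_*-\omega^0|^*\le C_*p_* .
\]
There are also maps $\omega^\nu,\Omega^\nu$ on $\Pi$, $\nu\ge1$, with $|\omega^\nu-\omega^0|^*+|\Omega^\nu-\Omega^0|^*\le C_*p_*$, such that $\Pi\setminus\Pi_\alpha$ is covered by the sets
\[
\mathcal R^\nu_{kl}:=\Big\{\xi\in\Pi:\ |k\cdot\omega^\nu+l\cdot\Omega^\nu|<\frac{\alpha\langle l\rangle}{1+|k|^\tau}\Big\},\qquad\nu\ge0,\quad(k,l)\ne0,\quad|l|\le2,
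\]
where for $\nu\ge1$ only $|k|>2^{\nu-1}$ occurs.
\end{theorem}

We return to \eqref{param}--\eqref{N}. By \eqref{hform}, the pair $(\omega,\Omega)=(\omega^0,\Omega^0)$ has the following property:
\begin{equation}\label{affine}
\begin{gathered}
\text{the maps }\ \omega-\bn-\cA\xi\ \text{ and }\ \Big(\Omega_n-n-\sum_iB_{n_in}\xi_i\Big)_{n\notin S}\\
\text{have norm at most $C\lambda\delta^2$ and Lipschitz constant at most $C\delta$ on $\Pi$.}
\end{gathered}
\end{equation}
By (A1) and \eqref{decay}, $\omega^0$ is bi-Lipschitz and (b) holds, with constants independent of $\lambda$ and $\delta$.

\begin{lemma}[Smallness]\label{small}
Assumption (c) holds, and $p_*\le C\lambda\delta^4=C\delta\alpha$.
\end{lemma}
\begin{proof}
Let $(\theta,y,w,\bar w)\in D(2s,2r)$, and let $\xi$ range over the complex $\lambda\delta^2$-neighbourhood of $\Pi$. Since $\delta^2+4r^2\ll\delta^{3/2}$, the square roots in \eqref{coords} are analytic. The point $(\theta_1,J,\zeta)$ lies in $\mathcal U$, and $\|\zeta\|+\|\bar\zeta\|\le C\sqrt\delta$. We estimate the four terms of $P$ by Proposition \ref{NF}, Lemma \ref{average}, (R2) and the Schwarz lemma. Using $\lambda\le\delta^{12}=r^3$, we get
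\begin{align*}
|P|&\le C\lambda\big(r^4+r^3+\delta^{25/2}+\lambda\big)\le C\lambda r^3,\\
\|\nabla_{w,\bar w}P\|_{\ell^{5/2}_\sigma}&\le C\lambda\big(r^3+r^2+\delta^{12}+\lambda\big)\le C\lambda r^2 .
\end{align*}
Cauchy estimates in $\theta$ and $y$ give $|X_P|\le C\lambda r$ on $D(s,r)$. Cauchy estimates in $\xi$ then give $\alpha\Lip_\xi X_P\le C\alpha\lambda r/(\lambda\delta^2)=C\delta\lambda r$.
\end{proof}

\begin{lemma}[Transversality]\label{trans}
Let $(\omega,\Omega)$ satisfy \eqref{affine}, and let $f:=k\cdot\omega+l\cdot\Omega$ with $(k,l)\ne0$, $|l|\le2$. Suppose that $|f|<\alpha\langle l\rangle$ at some point of $\Pi$. Then $k\ne0$, $|\cE(l)|+\langle l\rangle\le C|k|$, and
\begin{equation}\label{strip}
|\{\xi\in\Pi:|f(\xi)|<t\}|\le\frac{Ct}{\lambda\delta}\,|\Pi|\qquad\text{for all }t>0 .
\end{equation}
The bound \eqref{strip} also holds for $f=k\cdot\omega+j$, for all $k\ne0$ and $j\in\Z$.
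\end{lemma}
\begin{proof}
Let $q=k+l$. We have $|f-\cE(q)|\le C\lambda(1+|k|)$ and $\langle l\rangle\le|\cE(l)|+2d$. So the hypothesis gives first $|\cE(l)|+\langle l\rangle\le C(1+|k|)$, and then $|\cE(q)|\le C\lambda(1+|k|)$. As $\cE(q)$ is an integer, either $q\in\cZ_S$ or $|k|\ge c/\lambda$. In both cases $k\ne0$ and $|B(q)|\ge c|k|$, by Lemma \ref{uniform} in the first case and by (A1) and \eqref{decay} in the second.

By \eqref{affine}, $f-B(q)\cdot\xi$ has Lipschitz constant at most $C\delta|k|$. Hence each line parallel to $B(q)$ meets $\{|f|<t\}$ in a set of length at most $Ct$. All sides of the box $\Pi$ have length at least $\lambda\delta/2$, so its projection on any hyperplane has measure at most $C|\Pi|/(\lambda\delta)$. Fubini's theorem gives \eqref{strip}. For $k\cdot\omega+j$ use the direction $\cA k$.
\end{proof}

Lemma \ref{trans} gives the remaining part of (a). By Lemma \ref{small}, Theorem \ref{KAM} applies when $\delta_0$ is small. Its estimates show that all the pairs $(\omega^\nu,\Omega^\nu)$ satisfy \eqref{affine} uniformly in $\nu$, and that $\omega_*$ satisfies the part of \eqref{affine} concerning $\omega$ on $\Pi_\alpha$.

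\subsection{Measure Estimate and proof of Theorem \ref{main}}
\begin{lemma}\label{measure}
We have $|\Pi\setminus\Pi_\alpha|\le C\sqrt\delta\,|\Pi|$.
\end{lemma}
\begin{proof}
As in \cite{Po}, we group together the zones involving two high modes. By Lemma \ref{trans} only $k\ne0$ and $|\cE(l)|\le C|k|$ matter. Fix $\nu$ and $k$, and let $\Lambda:=\delta^{-3/2}|k|^{d+3}$.

Suppose $l=\one_a-\one_b$ with $a,b>\Lambda$. Then $|l\cdot\Omega^\nu-(a-b)|\le C\lambda/\Lambda$. So all these zones are contained in the $O(|k|)$ sets
\[
\big\{|k\cdot\omega^\nu+j|<C\alpha|k|^{1-\tau}+C\lambda/\Lambda\big\},\qquad j\in\Z,\quad|j|\le C|k| .
\]
There are at most $C(|k|^2+|k|\Lambda)\le C|k|\Lambda$ other vectors $l$. To each of them we apply \eqref{strip} with $t=C\alpha|k|^{1-\tau}$. Altogether
\[
\Big|\bigcup_l\mathcal R^\nu_{kl}\Big|\le C\Big(\delta^2\Lambda|k|^{2-\tau}+\frac{|k|}{\delta\Lambda}\Big)|\Pi|\le C\sqrt\delta\,|k|^{-d-2}|\Pi| .
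\]
Each $k$ occurs for at most $2|k|$ values of $\nu$, and $\sum_{k\ne0}|k|^{-d-1}<\infty$.
\end{proof}

\begin{proposition}\label{box}
There is a compact set $\mathcal G_{\lambda,\delta}\subset\Pi$ with $|\Pi\setminus\mathcal G_{\lambda,\delta}|\le C\sqrt\delta\,|\Pi|$ such that, for $\xi\in\mathcal G_{\lambda,\delta}$, equation \eqref{KG} has an embedded, linearly stable invariant $d$-torus filled by solutions $U_\xi(\varphi+\omega t)$, where $\omega=\bn+\cA\xi$ and $U_\xi$ satisfies \eqref{profile}. The map $\xi\mapsto U_\xi\in X_\sigma$ has Lipschitz constant at most $C\lambda^{-1/2}\delta^{-2}$.
\end{proposition}
\begin{proof}
For $\xi\in\Pi_\alpha$ let $\tilde U_\xi\in X_\sigma$ be the function $\phi$ obtained from $\Phi_\xi$ through \eqref{coords} and \eqref{uz}. On the torus we have $\theta=\varphi+O(\delta)$, $y=O(\delta r^2)$ and $w=O(\delta r)$. The map $\Psi_1$ moves such points by $O(\delta)$. The modes in $\mathcal L$ are normal, so after this they are $O(\delta)$, and $\Psi_0$ differs from $(\sqrt Je^{\ii\theta_1},\zeta)$ by $O(\delta)$. Finally $\mathcal T$ adds an error $O(\lambda^{3/2})$. Thus $\tilde U_\xi$ satisfies \eqref{profile}.

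We have $\Lip_\xi\Phi\le Cp_*/\alpha^2\le C/(\lambda\delta^2)$ in the weighted norm. The derivatives of $\phi/\sqrt\lambda$ are $O(1)$ with respect to $\theta,w$, and $O(\delta^{-3/4})$ with respect to $y$ and $\xi/\lambda$. Hence $\Lip_\xi\tilde U\le C\lambda^{-1/2}\delta^{-2}$.

Now let $\Theta:=\cA^{-1}(\omega_*-\bn)$ on $\Pi_\alpha$. By \eqref{affine}, $\Theta-\mathrm{id}$ has size at most $C\lambda\delta^2$ and Lipschitz constant at most $C\delta$. So $\Theta$ is bi-Lipschitz, $|\Theta(\Pi_\alpha)|\ge(1-C\delta)|\Pi_\alpha|$ and $|\Theta(\Pi_\alpha)\setminus\Pi|\le C\delta|\Pi|$. We put $\mathcal G_{\lambda,\delta}:=\Theta(\Pi_\alpha)\cap\Pi$ and $U_\xi:=\tilde U_{\Theta^{-1}(\xi)}$. The measure bound follows from Lemma \ref{measure}. The change of parameter alters each $\sqrt{\xi_i}$ by at most $C\delta\sqrt\lambda$, so \eqref{profile} persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
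Property \eqref{abundance} is Proposition \ref{nondeg}. For $\lambda=2^{-j}\delta^{12}$, $j\ge0$, let $\Gamma^\lambda:=\Gamma(\lambda,\delta)\setminus\Gamma(\lambda/2,\delta)$. Then $|\Gamma^\lambda\setminus\Pi|\le C\sqrt\delta\,\lambda^d\delta^{d-1}$, and by Proposition \ref{box} the same bound holds for $|\Gamma^\lambda\setminus\mathcal G_{\lambda,\delta}|$.

Let $\mathcal C_\delta$ be the union of the sets $\Gamma^\lambda\cap\mathcal G_{\lambda,\delta}$, minus the countably many hyperplanes on which $1$ and the components of $\bn+\cA\xi$ are rationally dependent. Summing over $\lambda<2\eta$ and using $|\Gamma(\eta,\delta)|=\eta^d\delta^{d-1}/d$, we obtain \eqref{density}. The other assertions follow from Proposition \ref{box}, the definition of $\Pi$, and $B_{MM}=1/M$.
\end{proof}

\subsection{Stability of the Periodic Solutions}
\begin{proof}[Proof of Theorem \ref{stable}]
It suffices to treat one value of $M$ and then intersect $m+1$ sets. In this proof the constants also depend on those in \eqref{silbounds}. Take $S=\{M\}$, $\lambda=2^{-j}$ with $j$ large, and $\delta=\lambda^{1/12}$. Let $\xi(\varepsilon):=M^2(\sqrt{1+\varepsilon}-1)$, so that $M+\xi/M=M\sqrt{1+\varepsilon}$. Set
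\[
B^\lambda:=\{\varepsilon\in B_\infty:\ \xi(\varepsilon)\in\mathcal G_{\lambda,\delta}\},
\]
and let $B'$ be the union over $\lambda$ of the sets of non-isolated points of $B^\lambda$. Isolated points are countable, so $B'$ has asymptotically full measure by Proposition \ref{box}.

For $\varepsilon\in B^\lambda$ put $\hat u_\varepsilon(t):=U_{\xi(\varepsilon)}(Mt-\varphi_\varepsilon)$, where $\varphi_\varepsilon=O(\delta)$ is the argument of the coefficient of $e^{\ii\varphi}\eg_M$ in $U_{\xi(\varepsilon)}$. This coefficient has modulus comparable to $\sqrt\lambda$. Hence $\hat u_\varepsilon=\sqrt\varepsilon(\bar v+O(\delta))$ in $L^\infty$, its Lipschitz constant in $\varepsilon$ is at most $C\lambda^{-1/2}\delta^{-2}$, and it is orthogonal to $\sin(Mt)\eg_M$. The theorem follows once we show that $D_\varepsilon:=u_\varepsilon-\hat u_\varepsilon$ vanishes at every non-isolated point $\varepsilon$ of $B^\lambda$. Norms and scalar products below are those of $L^2(\T\times\mathbb S^3)$.

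\emph{Step 1: variation of $\varepsilon$.} The difference solves
\begin{equation}\label{diffeq}
(1+\varepsilon)\partial_{tt}D_\varepsilon+AD_\varepsilon+Q_\varepsilon D_\varepsilon=0,\qquad Q_\varepsilon:=u_\varepsilon^2+u_\varepsilon\hat u_\varepsilon+\hat u_\varepsilon^2 .
\end{equation}
By \eqref{silbounds}, in $L^\infty$ we have $Q_\varepsilon=\varepsilon(3\bar v^2+O(\delta))$ and $\Lip_\varepsilon Q\le C\delta^{-2}$ on $B^\lambda$. Pair \eqref{diffeq} with $D_{\varepsilon'}$, and subtract the same identity with $\varepsilon$ and $\varepsilon'$ exchanged. This gives
\[
(\varepsilon-\varepsilon')\langle\partial_tD_\varepsilon,\partial_tD_{\varepsilon'}\rangle=\langle(Q_\varepsilon-Q_{\varepsilon'})D_\varepsilon,D_{\varepsilon'}\rangle .
\]
Both $D_\varepsilon$ and $\partial_tD_\varepsilon$ are continuous on $B^\lambda$. Letting $\varepsilon'\to\varepsilon$, we get $\|\partial_tD\|\le C\delta^{-1}\|D\|$ for $D:=D_\varepsilon$.

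\emph{Step 2: the range.} Let $P_V$ be the orthogonal projector on $V:=\ker(\partial_{tt}+A)$. By Step 1, the part of $D$ with time frequencies $|\ell|>1/\varepsilon$ has norm at most $C\varepsilon\delta^{-1}\|D\|$. If $|\ell|\le1/\varepsilon$ and $n\ne|\ell|$, then $|n^2-(1+\varepsilon)\ell^2|\ge n+|\ell|-\varepsilon\ell^2\ge1$. By \eqref{diffeq}, the corresponding part of $D$ has norm at most $C\varepsilon\|D\|$. Thus $\|D-P_VD\|\le C\delta\|D\|$.

\emph{Step 3: the kernel.} Projecting \eqref{diffeq} on $V$ and dividing by $\varepsilon$, we obtain $\|\mathfrak LP_VD\|\le C\delta\|D\|$, where $\mathfrak Lv:=Av-3P_V(\bar v^2v)$. We compute $\mathfrak L$ from \eqref{T} and $3\bar v^2=2M(1+\cos2Mt)\eg_M^2$, as is done for even functions in \cite[Section 2]{Sil}. It preserves the span of the $\cos(nt)\eg_n$ and the span of the $\sin(nt)\eg_n$. For $n\ge2M$ it acts as $n^2-2M^2$. On the pair $(n,n^*)$, $n<M$, it acts as
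\[
\begin{pmatrix}n^2-2Mn&\mp Mn\\ \mp Mn&(n^*)^2-2M^2\end{pmatrix},\qquad\text{with determinant }-n(M-n)^2(4M-n)\ne0 .
\]
It multiplies $\cos(Mt)\eg_M$ by $-2M^2$ and annihilates $\sin(Mt)\eg_M$. Since $u_\varepsilon$ is even, $D$ is orthogonal to the last function. Hence $\|P_VD\|\le C\delta\|D\|$. Together with Step 2 this gives $D=0$ for small $\delta$.
\end{proof}

\section{Non-degeneracy of the Normal Form}\label{secND}
This section proves Lemma \ref{coeff} and Proposition \ref{nondeg}.

\subsection{The Interaction Coefficients}
\begin{proof}[Proof of Lemma \ref{coeff}]
In the notation of the proof of Lemma \ref{diag}, $K^{(4)}=\Upsilon^2/(2M)+\Upsilon K_2+K_4$. Since $\Upsilon+\sum_{\mathcal L}|z_n|^2=\sum_{\mathcal L}I_n$, the terms of $[K^{(4)}]$ which contain $I_a$ are
\begin{equation}\label{direct}
\frac{I_a^2}{2a}+\sum_{b\ne a,M}\frac{2I_aI_b}{\max(a,b)} .
\end{equation}
By \eqref{selection}, a cubic monomial $\zeta\zeta\zeta$ or $\bar\zeta\bar\zeta\bar\zeta$ has modes adding up to $3M$. So a cubic monomial containing the mode $a$ is, up to conjugation,
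\[
\fm=e^{-\ii\theta}\zeta_{m_1}\zeta_{m_2}\bar\zeta_{m_3},\qquad m_1\le m_2,\qquad m_1+m_2=m_3+M .
\]
Then $m_2-M<m_3<2m_2$, and therefore $m_2,m_3\ge N_0/2$. Its divisor is
\[
\beta(q^\fm)=\Big(\beta_{m_1}-\frac1M\Big)+\frac2{m_2}-\frac2{m_3},\qquad\text{where}\quad\Big|\frac2{m_2}-\frac2{m_3}\Big|\le\frac1{2M(2M+1)} .
\]
By \eqref{K3} and \eqref{bogo}, its coefficient is
\begin{equation}\label{g}
g_\fm=\begin{cases}
(2-\delta_{m_1m_2})\,T_{m_1m_2m_3M},&m_1\ge2M,\\[3pt]
2(1-\kappa_{m_1}^2)^{-1/2}\big(T_{m_1m_2m_3M}-\kappa_{m_1}T_{m_1^*m_3m_2M}\big),&m_1\in\mathcal L,
\end{cases}
\end{equation}
where $\delta_{m_1m_2}$ is the Kronecker symbol. In particular $|g_\fm|^2\le C/(m_2m_3)$.

\textsc{First case:} $m_1<M$ or $m_1>2M$. By \eqref{beta}, $|\beta_{m_1}-1/M|\ge1/(M(2M+1))$. So the divisor is bounded away from zero, and the coefficients of $Z_\fm$ are $O(\max(m_2,m_3)^{-2})$. At most three monomials contribute to a given product $I_aI_b$, because the third mode must be $a+b-M$ or $M\pm(a-b)$. The total contribution to $B_{ab}$ is $O(\max(a,b)^{-2})$, also when $b=a$.

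\textsc{Second case:} $m_1=M+j$ with $1\le j\le M$. Now $m_3=m_2+j$ and $\beta(q^\fm)=2j/(m_2m_3)\ne0$. For $j<M$ we have $\kappa_{m_1}^2=(M-j)/(M+j)$, and \eqref{g} gives
\[
g_\fm=\frac2{\sqrt{Mm_2m_3}}\sqrt{\frac{M+j}{2j}}\;\frac{M-(M-j)}{\sqrt{M+j}}=\sqrt{\frac{2j}{Mm_2m_3}} .
\]
The first line of \eqref{g} gives the same value for $j=M$. Hence $|g_\fm|^2/\beta(q^\fm)=1/M$, and
\[
Z_\fm=\frac1M\big(I_{m_1}I_{m_2}-I_{m_1}I_{m_3}-I_{m_2}I_{m_3}\big).
\]
For each $j$ the mode $a$ occurs in two such monomials, once as $m_2$ and once as $m_3$. The two terms $\pm\frac1MI_{M+j}I_a$ cancel, and the remaining terms containing $I_a$ are $-\frac1MI_a(I_{a+j}+I_{a-j})$.

Adding the two cases to \eqref{direct}, and recalling that $B_{aM}=2/a$, proves the lemma.
\end{proof}

\subsection{Existence of Admissible Sets}
\begin{lemma}[Initialization]\label{init}
The set $\{M\}$ is admissible.
\end{lemma}
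\begin{proof}
Here $\cA=1/M$ and $B(q)=\beta(q)$. So (A1) and (A2) are clear, and (A3) coincides with (A4). Suppose that $\cE(q)=\beta(q)=0$, $q\ne0$ and $|l|\le2$. Then $l\ne0$ and $\sum l_n\psi_n=0$, where $\psi_n:=n-M^2\beta_n$. The sequence $\beta_n$ is nonincreasing, so $\psi_n$ is strictly increasing, and $\psi_M=0$. Up to sign, the only possibility is therefore $q=\one_a+\one_b-j\one_M$ with $a<M<b$.

The two equations read $a+b=jM$ and $M\beta_a+M\beta_b=j$. Since $1<M\beta_a<2$ and $0<M\beta_b\le1$, we get $j=2$. Then $b<2M$, so $M\beta_b=1$ and $M\beta_a=1$. This is a contradiction.
\end{proof}

Let now $S$ be admissible. In the rest of the paper the constants depend on $S$ but not on $N$, and $\cA$ and $B(\cdot)$ refer to $S$. We write integer sequences as
\[
q=k+p\one_N+l,\qquad k\in\Z^S,\quad p\in\Z,\quad\operatorname{supp}l\cap(S\cup\{N\})=\emptyset,\quad|l|\le2 .
\]

\begin{lemma}[Bounded resonances]\label{bounded}
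Fix $k$ and $p\ne0$. Suppose that, along a sequence $N\to\infty$, there are $l=l(N)$ with $\cE(q)=\beta(q)=0$. Then $k\ne0$ and $\beta(k)=0$, and along a subsequence $\min\operatorname{supp}l\to\infty$.
\end{lemma}
\begin{proof}
Since $\cE(l)=-pN+O(1)$, some mode of $l$ tends to infinity. After passing to a subsequence there are two cases.

Suppose that $l=l'\pm\one_b$, with $l'$ fixed and $b\to\infty$. Then $\beta(k+l')+2p/N\pm2/b=0$. The constant term must vanish, so $N=|p|b$. On the other hand $\cE(q)=0$ gives $b=|p|N+O(1)$. Hence $|p|=1$ and $b=N$, which is excluded.

So $l=\varsigma\one_a+\varsigma'\one_b$, with signs $\varsigma,\varsigma'$ and $a,b\to\infty$. Passing to the limit in $\beta(q)=0$ gives $\beta(k)=0$. If $k=0$, the rational numbers $X:=\varsigma a/N$ and $Y:=\varsigma'b/N$ satisfy $X+Y=-p=1/X+1/Y$. Thus $XY=1$, and $X$ is a rational root of $X^2+pX+1$. This forces $X=\pm1$, that is $a=N$, which is again excluded.
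\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
By Lemma \ref{init} it remains to check (A1)--(A4) for $S\cup\{N\}$ when $N$ is large. For (A2)--(A4) we suppose that the condition fails along a sequence $N\to\infty$. By passing to subsequences we may assume that bounded integer quantities are constant.

\emph{Step 1: (A1).} Multiply the last row of $(B_{ab})_{a,b\in S\cup\{N\}}$ by $N$. By Lemma \ref{coeff} the new last row is bounded, and the new last column tends to $(0,\dots,0,1)$. So the determinant of the new matrix tends to $\det\cA\ne0$.

\emph{Step 2: (A2).} Let $\beta(k)+2p/N=0$ with $|k'|+|p|\le24$. Then $k_M$ is bounded, so $k$ and $p$ are constant. It follows that $\beta(k)=0$ and $p=0$. By (A2) for $S$, also $k=0$.

\emph{Step 3: (A3).} Let $q\ne0$ satisfy $\cE(q)=\beta(q)=0$ and $|k'|+|p|\le24$. Again $k$ and $p$ are constant. If $p=0$, this contradicts (A3) for $S$. If $p\ne0$, Lemma \ref{bounded} contradicts (A2) for $S$.

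\emph{Step 4: (A4).} Let $q\ne0$ satisfy $\cE(q)=0$, $B(q)=0$ and $\sum_nB_{Nn}q_n=0$. In particular $\beta(q)=0$. Put $\varkappa:=\sum_{|n-N|\le M}l_n$, which we may assume constant and, after changing the sign of $q$, nonnegative. By Lemma \ref{coeff} the last two equations give
\[
\cA k=O(1+|p|/N),\qquad p\big(1+O(1/N)\big)=\varkappa N/M+O(1+|k|).
\]
Substituting the second in the first, we find that $k$ is bounded, hence constant, and that
\begin{equation}\label{psize}
p=\varkappa N/M+O(1).
\end{equation}

\textsc{First case:} $\varkappa=0$. Then $p$ is constant. If $p=0$, this contradicts (A4) for $S$. If $p\ne0$, Lemma \ref{bounded} gives $k\ne0$ and $\min\operatorname{supp}l\to\infty$. By \eqref{decay}, $0=B(q)\to\cA k$, which contradicts (A1) for $S$.

\textsc{Second case:} $\varkappa>0$. By \eqref{psize}, $\cE(l)=-\varkappa N^2/M+O(N)$. As $|l|\le2$, this forces $\varkappa=1$ and
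\[
l=\one_{N+j}-\one_b,\qquad0<|j|\le M,\qquad b=N^2/M+O(N).
\]
Write $p=N/M+t$. The integers $j$ and $Mt$ are bounded, hence constant. The equation $\beta(q)=0$ becomes
\[
\beta(k)+\frac2M+2\Big(\frac tN+\frac1{N+j}-\frac1b\Big)=0 .
\]
The bracket tends to $0$ and the rest is constant, so both vanish. Multiplying the bracket by $N$ and letting $N\to\infty$ gives $t=-1$. Then $b=-N(N+j)/j$, and comparison with $b=N^2/M+O(N)$ gives $j=-M$. Thus $b=N(N-M)/M=pN$, and
\[
0=\cE(q)=\cE(k)+pN+(N-M)-b=\cE(k)+N-M .
\]
This is impossible for large $N$, since $k$ is constant.
\end{proof}

\end{document}
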